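\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of additive rigidity]{A short proof of additive rigidity for images of finite-rank subgroups of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:A\to\bbP^n$ be a finite morphism from an abelian variety in characteristic $0$, and let $\Gamma\subseteq A$ be a subgroup of rank $r$. Choi proved that every finite set $X\subseteq f(\Gamma)\cap\bbA^n$ has additive energy at most $C^{1+r}|X|^2$, where $C$ depends only on dimension and degrees. We give a short proof, which applies the uniform Mordell--Lang theorem to the four-variable energy equation. The new point is that each resulting coset contributes at most $|X|^2$ solutions, whatever its dimension and degree. This follows from a difference-operator identity and the Cauchy--Schwarz inequality. The same proof handles $k$-fold sums and maps that are not finite.
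\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of characteristic $0$, and varieties over $F$ are identified with their $F$-points. A \emph{coset} is a translate of an abelian subvariety, possibly a single point. The \emph{energy} of a finite set $X\subseteq\bbA^n=F^n$ is
\[
E(X)=|\{(x_1,x_2,x_3,x_4)\in X^4 : x_1+x_2=x_3+x_4\}|.
\]
We give a new proof of the following theorem.

\begin{theorem}[{Choi \cite[Theorem 1.1]{ChoiII}}]\label{main}
For all $g,d,t$ there is a constant $C=C(g,d,t)>0$ with the following property. Let $A/F$ be an abelian variety of dimension $g$. Let $f:A\to\bbP^n$ be a morphism that is finite of degree $d$ onto its image, and let $t$ be the degree of $f(A)$. Let $\Gamma\subseteq A$ be a subgroup of finite rank $r$. Then for every affine chart $\bbA^n\subseteq\bbP^n$ and every finite set $X\subseteq f(\Gamma)\cap\bbA^n$,
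\[
E(X)\le C^{1+r}|X|^2,\qquad |X+X|\ge C^{-(1+r)}|X|^2 .
\]
\end{theorem}

Like Choi's proof, ours rests on the uniform Mordell--Lang theorem. Its statement is the only result beyond textbook algebraic geometry that we quote.

\begin{theorem}[{Gao--Ge--K\"uhne \cite[Theorem 1.1]{GGK}}]\label{UML}
For all $N,\delta$ there is a constant $c(N,\delta)\ge1$ with the following property. Let $M$ be an ample line bundle on an abelian variety $A'/F$ of dimension $N$. Let $Z\subseteq A'$ be an irreducible closed subvariety with $\deg_M Z\le\delta$, and let $\Gamma'\subseteq A'$ be a subgroup of finite rank $\rho$. Then $Z\cap\Gamma'$ is covered by at most $c(N,\delta)^{1+\rho}$ cosets contained in $Z$.
\end{theorem}

\subsection*{Previous results}
Garcia-Fritz and Pasten \cite{GFP} used quantitative Mordell--Lang to bound arithmetic progressions in the coordinates of points on elliptic curves. Harrison, Mudgal and Schmidt \cite[Theorem 2.1]{HMS} proved uniform lower bounds of optimal order for $k$-fold sumsets, in the setting of correspondences between one-dimensional groups. Choi proved Theorem~\ref{main} for simple $A$ in \cite{ChoiI} and for all $A$ in \cite{ChoiII}. To our knowledge, the latter is the only previous proof of the general case.

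The difficulty is that Theorem~\ref{UML} says nothing about how many solutions lie on a coset of positive dimension. Choi studies the fibres $f(P)+f(Q)=u$ in $A^2$ and controls their cosets uniformly in $u$. This takes four further ingredients:
\begin{enumerate}
\item bounds on the number and degrees of the abelian subvarieties in the Ueno locus, extracted from the proof of \cite[Lemma 7.4]{GGK};
\item R\'emond's bound on the number of abelian subvarieties of bounded degree;
\item a bound on the number of exceptional values $u$, using the automorphism group and the kernel of a polarization \cite[\S5]{ChoiI};
\item an induction on $\dim A$, with \cite{ChoiI} supplying the base case.
\end{enumerate}

\subsection*{What is new}
We work in $A^4$ with the single equation
\begin{equation}\label{energy}
f(P_1)+f(P_2)=f(P_3)+f(P_4),
\end{equation}
and replace all of (1)--(4) by one elementary statement.

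\begin{proposition}\label{coset}
Let $V$ be an open subset of an abelian variety $A$, let $f:V\to\bbA^n$ be a morphism, and let $\cX\subseteq V$ be a finite set on which $f$ is injective. If $T\subseteq A^4$ is a coset such that \eqref{energy} holds on $T\cap V^4$, then
\[
|T\cap\cX^4|\le|\cX|^2 .
\]
\end{proposition}

The constant is $1$ for every coset, so we never need to classify cosets or bound their degrees. We prove Proposition~\ref{coset} in Sections~\ref{s:periods} and~\ref{s:coset}, and deduce Theorem~\ref{main} in Section~\ref{s:proof}. Section~\ref{s:more}, which is not needed for Theorem~\ref{main}, records a stronger theorem given by the same argument.

The tools are classical. Eliminating the terms of a functional equation by difference operators is the standard device in proofs of the Darmois--Skitovich theorem; see \cite{KLR}. Translations preserving a polar divisor also appear in \cite[\S5]{ChoiI}. Lemma~\ref{K4} is a special case of Shearer's inequality \cite{CGFS}. We prove everything we need from these sources.

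\section{Periods of rational functions}\label{s:periods}

Let $B$ be an abelian variety. For $h\in B$, define an operator on the function field $F(B)$ by
\[
(\Delta_h\phi)(x)=\phi(x+h)-\phi(x).
\]
These operators commute with each other and with all translations.

\begin{lemma}\label{poly}
If $\phi\in F(B)$ and $\Delta_h^k\phi=0$ for some $k\ge1$, then $\Delta_h\phi=0$.
\end{lemma}

\begin{proof}
It suffices to treat $k=2$, since applying that case to $\Delta_h^{k-2}\phi$ lowers any larger $k$ by one. So suppose that $\Delta_h^2\phi=0$ but $\Delta_h\phi\ne0$. Then $\theta=\phi/\Delta_h\phi$ satisfies
\[
\theta(x+h)=\theta(x)+1 .
\]
Hence the closed set $D\subsetneq B$ where $\theta$ is not regular satisfies $D-h=D$. The set
\[
G=\{b\in B : y-b\in D\text{ for all }y\in D\}
\]
therefore contains $\mathbb{Z}h$, and it is closed because it is defined by closed conditions. Fix $x\notin D$. Then $x+G$ is disjoint from $D$, since $b\in G$ and $x+b\in D$ would give $x\in D$. Thus $\theta$ is regular on the projective algebraic set $x+G$, and so takes only finitely many values on it. But it takes all the values $\theta(x+jh)=\theta(x)+j$ with $j\in\mathbb{Z}$. This is impossible in characteristic $0$.
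\end{proof}

\begin{lemma}\label{periods}
Let $m\ge2$ and let $\phi_1+\dots+\phi_m=0$ in $F(B)$. Suppose that each $\phi_i$ is invariant under translation by a subgroup $H_i\subseteq B$. Then each $\phi_i$ is invariant under $\bigcap_{j\ne i}(H_i+H_j)$.
\end{lemma}

\begin{proof}
By symmetry take $i=1$, and let $h$ lie in the intersection. For each $j\ge2$ choose $h_j\in H_j$ with $h_j\equiv h \pmod{H_1}$. Since $\Delta_{h_j}\phi_j=0$, applying $\Delta_{h_2}\cdots\Delta_{h_m}$ to the relation gives
\[
\Delta_{h_2}\cdots\Delta_{h_m}\phi_1=0 .
\]
Each $\Delta_{h_j}$ preserves the space of $H_1$-invariant functions and agrees with $\Delta_h$ on that space. So $\Delta_h^{m-1}\phi_1=0$, and Lemma~\ref{poly} gives $\Delta_h\phi_1=0$.
\end{proof}

\section{Counting on one coset}\label{s:coset}

A \emph{labelling} $y$ of the complete graph $K_m$ on $\{1,\dots,m\}$ assigns a label $y_{ij}=y_{ji}$ to each edge $ij$. Its \emph{star} at the vertex $i$ is the tuple $(y_{ij})_{j\ne i}$.

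\begin{lemma}\label{K4}
Let $S$ be a finite set of labellings of $K_4$, and let $S_i$ be the set of their stars at $i$. Then $|S|^2\le|S_1||S_2||S_3||S_4|$.
\end{lemma}

\begin{proof}
Let $N(a,b)$ be the number of $y\in S$ with $y_{12}=a$ and $y_{34}=b$. For $i=1,2$, let $n_i(a)$ be the number of stars in $S_i$ with label $a$ on the edge $12$. For $i=3,4$, let $n_i(b)$ be the number of stars in $S_i$ with label $b$ on the edge $34$.

A labelling is determined by $y_{34}$ and its stars at $1$ and $2$, so $N(a,b)\le n_1(a)n_2(a)$. Likewise $N(a,b)\le n_3(b)n_4(b)$. Taking the geometric mean of these bounds and applying Cauchy--Schwarz,
\[
|S|\le\sum_a\sqrt{n_1(a)n_2(a)}\;\sum_b\sqrt{n_3(b)n_4(b)}\le\sqrt{|S_1||S_2|}\,\sqrt{|S_3||S_4|}.\qedhere
\]
\end{proof}

From now on put $(\eps_1,\eps_2,\eps_3,\eps_4)=(1,1,-1,-1)$.

\begin{proof}[Proof of Proposition~\ref{coset}]
We may assume that $T\cap\cX^4$ contains a point $z=(z_1,\dots,z_4)$. Write $T=z+B$, where $B\subseteq A^4$ is an abelian subvariety. For $1\le i\le 4$ put
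\[
H_i=\{b\in B: b_i=0\},\qquad \phi_i(b)=\eps_i f(z_i+b_i).
\]
Then $\phi_i$ is an $H_i$-invariant rational map from $B$ to $\bbA^n$. It is regular wherever $z_i+b_i\in V$, in particular near $0$. By hypothesis $\phi_1+\dots+\phi_4=0$ on an open neighbourhood of $0$, which is dense in $B$. So Lemma~\ref{periods} applies to each of the $n$ coordinates of these maps.

To each $P\in T\cap\cX^4$ attach the labelling of $K_4$ given by
\[
y_{ij}(P)=\text{the class of $P-z$ in }B/(H_i+H_j).
\]
We claim that for $P,Q\in T\cap\cX^4$ and each $i$,
\begin{equation}\label{star}
y(P)\text{ and }y(Q)\text{ have the same star at }i\iff P_i=Q_i .
\end{equation}
The left side says that $P-Q\in\bigcap_{j\ne i}(H_i+H_j)$. This holds if $P_i=Q_i$, because then $P-Q\in H_i$. Conversely, if it holds, then Lemma~\ref{periods} gives $\phi_i(P-z)=\phi_i(Q-z)$, as $\phi_i$ is regular at both points. Thus $f(P_i)=f(Q_i)$, and $P_i=Q_i$ since $f$ is injective on $\cX$.

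Let $S=\{y(P):P\in T\cap\cX^4\}$. By \eqref{star}, $|S|=|T\cap\cX^4|$ and $|S_i|\le|\cX|$ for each $i$. Lemma~\ref{K4} now gives $|T\cap\cX^4|\le|\cX|^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Since $f$ is finite, $L=f^*\mathcal{O}(1)$ is ample, and $\deg_L A=dt$. Choose homogeneous coordinates in which the given chart is the standard one, and let $s_0,\dots,s_n\in H^0(A,L)$ be their pullbacks. On $V=f^{-1}(\bbA^n)=\{s_0\ne0\}$ we then have $f=(s_1/s_0,\dots,s_n/s_0)$. The line bundle $M=L\boxtimes L\boxtimes L\boxtimes L$ on $A^4$ is ample, and
\[
\delta:=\deg_M A^4=\frac{(4g)!}{(g!)^4}\,(dt)^4 .
\]
Clearing denominators in \eqref{energy} gives $n$ global sections of $M$,
\[
\sigma_\ell=\sum_{i=1}^4\eps_i\,s_\ell(P_i)\prod_{j\ne i}s_0(P_j)\qquad(1\le\ell\le n).
\]
Let $Y\subseteq A^4$ be their common zero set. Then $Y\cap V^4$ is exactly the set of solutions of \eqref{energy}.

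We bound the degree of $Y$ by the usual B\'ezout argument. For a closed set $Z\subseteq A^4$, let $\deg Z$ be the sum of the $M$-degrees of its irreducible components; each summand is a positive integer. For any global section $\sigma$ of $M$,
\[
\deg(Z\cap\{\sigma=0\})\le\deg Z .
\]
Indeed, we may assume that $Z$ is irreducible of positive dimension and that $\sigma|_Z\neq0$. Then $\sigma$ cuts out an effective divisor on $Z$ whose degree, counted with multiplicities, is $\deg Z$. Cutting $A^4$ by $\sigma_1,\dots,\sigma_n$ in turn gives $\deg Y\le\delta$. So $Y$ has at most $\delta$ components, each of degree at most $\delta$.

Put $c=c(4g,\delta)$. Apply Theorem~\ref{UML} to these components and the group $\Gamma^4$, which has rank $4r$. It shows that $Y\cap\Gamma^4$ is covered by at most $\delta c^{1+4r}$ cosets $T\subseteq Y$.

Choose one preimage in $\Gamma$ of each point of $X$. This gives a set $\cX\subseteq\Gamma\cap V$ that $f$ maps bijectively onto $X$. Proposition~\ref{coset} applies to each of the cosets $T$, so
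\[
E(X)=|Y\cap\cX^4|\le\sum_T|T\cap\cX^4|\le\delta c^{1+4r}|X|^2\le C^{1+r}|X|^2,
\]
where $C=\delta c^4$ depends only on $g$ and $dt$. Finally, Cauchy--Schwarz gives $|X|^4\le E(X)\,|X+X|$, and hence $|X+X|\ge C^{-(1+r)}|X|^2$. \qed

\section{More summands and more general maps}\label{s:more}

The following example shows what the labels in the proof of Proposition~\ref{coset} mean.

\begin{example}
Let $A=A_0^3$ for an elliptic curve $A_0$, and let $f(a,b,c)=(w(a),w(b),w(c))$, where $w$ is a nonconstant odd rational function on $A_0$. Equation \eqref{energy} holds, wherever it is defined, on the abelian subvariety of quadruples
\[
P_1=(a,b,c),\quad P_2=(a',b',-c),\quad P_3=(a,b',c'),\quad P_4=(a',b,-c').
\]
No two of the $P_i$ determine the other two, even up to finitely many choices. However, each pair $P_i,P_j$ shares exactly one of the six parameters, and that parameter is the label of the edge $ij$.
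\end{example}

Nothing in this mechanism is special to four points. Moreover, we used the hypotheses on $f$ only to write its coordinates as ratios of sections of an ample line bundle of known degree. Every rational map from $A$ to $\bbA^n$ has this form on a dense open set, for some ample bundle. Write $kX=X+\dots+X$ ($k$ summands), and let $E_k(X)$ be the number of solutions of $x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}$ in $X$.

\begin{theorem}\label{general}
For all $g,e$ and $k\ge2$ there is a constant $C=C(g,e,k)>0$ with the following property. Let $A/F$ be an abelian variety of dimension $g$, and let $L$ be an ample line bundle with $\deg_LA=e$. Let $s_0,\dots,s_n\in H^0(A,L)$ with $s_0\ne0$, and put $f=(s_1/s_0,\dots,s_n/s_0)$ on $V=\{s_0\ne0\}$. If $\Gamma\subseteq A$ is a subgroup of finite rank $r$, then every finite set $X\subseteq f(\Gamma\cap V)$ satisfies
\[
E_k(X)\le C^{1+r}|X|^k,\qquad |kX|\ge C^{-(1+r)}|X|^k .
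\]
\end{theorem}

Here $f$ need not have finite fibres or extend to a morphism $A\to\bbP^n$. Theorem~\ref{general} also removes the restriction to two-fold sumsets, which the introduction of \cite{ChoiI} names as a limitation of the fibre method.

\begin{proof}
Put $m=2k$. Lemma~\ref{K4} holds for $K_m$ in the form $|S|^2\le\prod_{i=1}^m|S_i|$; we recall Shearer's entropy proof. Order the edges, let $y$ be uniformly distributed on $S\neq\emptyset$, and let $\eta_{ij}$ be the entropy of $y_{ij}$ conditional on the labels of all earlier edges. By the chain rule, $\sum_{i<j}\eta_{ij}=\log|S|$. Since conditioning does not increase entropy, the chain rule also shows that the star of $y$ at $i$ has entropy at least $\sum_{j\ne i}\eta_{ij}$. That entropy is at most $\log|S_i|$. Summing over $i$ counts each edge twice and gives the inequality.

Now take $\eps_i=1$ for $i\le k$ and $\eps_i=-1$ for $k<i\le m$, and replace \eqref{energy} by $\sum_{i=1}^m\eps_if(P_i)=0$. Lemma~\ref{periods} was proved for all $m$. So the proof of Proposition~\ref{coset}, with $K_m$ in place of $K_4$, gives $|T\cap\cX^m|\le|\cX|^{k}$ for every coset $T\subseteq A^m$ such that this equation holds on $T\cap V^m$. The argument of Section~\ref{s:proof}, with $M=L^{\boxtimes m}$ and $\delta=(mg)!\,e^m/(g!)^m$, then gives
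\[
E_k(X)\le\delta\,c(mg,\delta)^{1+mr}|X|^k .
\]
Take $C=\delta\,c(mg,\delta)^m$. The sumset bound follows from $|X|^{2k}\le E_k(X)\,|kX|$.
\end{proof}

\end{document}
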